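\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\geo}{\Delta_{\rm geo}}
\newcommand{\dfi}{\Delta_{\rm FI}}
\newcommand{\dcap}{\Delta_{\rm cap}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Exact susceptibility and corrections to scaling in a cellular
automaton highway traffic model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textit{Keywords}: cellular automata, highway traffic,
susceptibility, corrections to scaling, factorized steady states.

\vspace{0.5cm}

{\small{\textbf{Abstract.} We determine the response to weak random
braking of the traffic model of Boccara and Fuk\'s, for every
$v_{\max}\ge2$. The speed lost through braking is proved to equal an
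explicit algebraic function of the density $\rho$ and the braking
probability $p$, up to a relative error $O(p\log(1/p))$ which is
uniform in $\rho$, the critical point included. We obtain the exact
susceptibility in both phases, the exponents $\beta=\gamma=\gamma'=1$
and $\delta=2$, and the scaling function together with its first
correction. At the critical density the order parameter is
$\sqrt p+p+O(p^{3/2}\log(1/p))$.}}

\vspace{0.5cm}

\section{Introduction}
Probabilistic cellular automata have been a standard description of
one-lane traffic since the work of Nagel and Schreckenberg (NS)
\cite{NS}. This note concerns the variant studied by Boccara and
Fuk\'s \cite{BF}. Cars accelerate instantly, as in the
Fukui-Ishibashi (FI) model \cite{FI}, and every car may brake at
random, as in the NS model. A ring carries $N$ cars and $M$ empty
sites. Let $x_i$ be the position of car $i$, let $g_i=x_{i+1}-x_i-1$
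be the gap in front of it, and write $V=v_{\max}$. All cars move at
once according to
\begin{equation}\label{rule}
x_i(t+1)=x_i(t)+\max\{\min(g_i(t),V)-\xi_i(t),\,0\},
\end{equation}
where the $\xi_i(t)$ are independent, equal to 1 with probability $p$
and to 0 otherwise. Besides the density $\rho=N/(N+M)$ we use the mean
gap and its excess over $V$,
\[
u=\frac1\rho-1,\qquad \eps=u-V=\frac{\rho_c-\rho}{\rho\rho_c},
\qquad \rho_c=\frac1{V+1}.
\]

For $p=0$ the average velocity is $\langle v\rangle=\min(u,V)$, so
that traffic is free for $\eps>0$ and congested for $\eps<0$. Boccara
and Fuk\'s took $m=V-\langle v\rangle$ as the order parameter, which
gives $\beta=1$, and identified $p$ as its conjugate field. They had no
exact expression for the susceptibility $\chi$, the response of $m$ to
$p$ at $p=0$. For $V=2$, a cluster approximation and simulations gave
them values of $\gamma$ and $\gamma'$ between $0.86$ and $0.98$, values
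of $1/\delta$ between $0.51$ and $0.53$, and evidence that $m$ has a
scaling form.

For $V=1$ the model is the NS model, which is then solvable
\cite{SSNI}. For $V\ge2$, Fu \textit{et al.} \cite{Fu} treated rule
(\ref{rule}) by car-oriented mean-field theory, which neglects
correlations between gaps. The transition in the NS model has been
examined numerically in \cite{ESSS,CKNSS,SV}, among others. The closest
exact result known to us is for the FI model, where only cars with
$g_i\ge V$ brake. Wang \textit{et al.} \cite{WWHH} found
\begin{equation}\label{FI}
m_{\rm FI}=\tfrac12\left(\sqrt{\eps^2+4p(1+\eps)}-\eps\right),
\qquad \eps\ge-1.
\end{equation}
This formula ignores the braking of cars which are already slowed down.
As we shall see, such braking changes $m$ at order $p$, both at the
critical point and throughout the congested phase.

Our aim is to determine $m$ beyond this order, with proofs, for all
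$V\ge2$ and all densities. Let
\begin{equation}\label{A}
A(z)=\frac{z+2z^2+\cdots+Vz^V}{1+z+\cdots+z^V},
\end{equation}
an increasing bijection from $[0,\infty)$ onto $[0,V)$. We prove
(Theorem~\ref{main}) that, uniformly in $0<\rho<1$,
\[
m(\rho,p)-m(\rho,0)=\bigl[\min(u,V)-A(z)\bigr]
\bigl[1+O(p\log(1/p))\bigr],
\]
where $z\in(0,1/p)$ solves $A(z)+pz/(1-pz)=u$. The susceptibility is
\begin{equation}\label{chi}
\chi(u)=\begin{cases}1+1/\eps&\text{if }\rho<\rho_c,\\
A^{-1}(u)&\text{if }\rho>\rho_c\end{cases}
\end{equation}
(Theorem~\ref{susc}), and the critical region is described by
Theorem~\ref{crit}. The leading scaling function and the first line of
(\ref{chi}) turn out to be those contained in (\ref{FI}). The second
line of (\ref{chi}) and the correction to scaling are not.

We compare (\ref{rule}) with rules which have a factorized steady
state, in the sense of Evans, Majumdar and Zia \cite{EMZ}. One of them
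differs from (\ref{rule}) only by events of probability $O(p^2)$. The
main difficulty is to bound the effect of these events at the critical
point, where the response to a perturbation diverges. We do it with a
sum rule for the exchange of two gaps.

Throughout, $V\ge2$. The constant $C$, and the constants implied by
$O(\cdot)$ and $\asymp$, depend only on $V$ unless otherwise stated.

\section{Symmetry considerations}
Label the cars by all integers and put $X_i=x_i-i$, so that
$g_i=X_{i+1}-X_i$. A configuration is a nondecreasing integer sequence
$X$. On the ring, $X_{i+N}=X_i+M$, the braking variables have period
$N$, and we write $\bar X=N^{-1}\sum_{i=1}^NX_i$. For nonnegative
integers $\kappa=(\kappa_i)$, let
\begin{equation}\label{F}
(F_\kappa X)_i=\max\{X_i,\ \min(X_{i+1},X_i+V)-\kappa_i\}.
\end{equation}
One step of the model is $X\mapsto F_\xi X$. The map $F_\kappa$
commutes with a translation of all cars. It is also \emph{monotone}:
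$F_\kappa X$ is nondecreasing in $X$ and nonincreasing in $\kappa$, for
the coordinatewise order. Hence $F_\kappa$ does not increase the
distance $\sup_i|X_i-X'_i|$. We use these properties through standard
couplings \cite{Liggett}.

The gaps on a ring form a finite Markov chain, so the average velocity
\[
w_{N,M}=\lim_{t\to\infty}\E\bar X(t)/t
\]
exists. By the last property it does not depend on $X(0)$. We first
show that it has a thermodynamic limit $\langle v\rangle=w(u,p)$, with
a rate of convergence.

\begin{lemma}\label{size}
Let $\eta_N=1/N+\sqrt{\log(N+1)/(2N)}$. There is a function $w(u,p)$
such that, for all $N$, $M$, $u\ge0$ and $p$,
\[
|w_{N,M}-w(u,p)|\le|M/N-u|+3\eta_N .
\]
\end{lemma}

\begin{proof}
Let $\Lambda_i=\lfloor ui\rfloor$, and let $H_T(u)=\E X_0(T)$ for the
infinite line started from $\Lambda$. The position $X_i(T)$ depends
only on the initial positions of cars $i,\dots,i+T$ and on the braking
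variables of cars $i,\dots,i+T-1$. In particular,
\begin{equation}\label{lip}
|H_T(u)-H_T(u')|\le T|u-u'|+1.
\end{equation}

Take a ring with $N\ge T$ and $u=M/N$, start it from $\Lambda$, and put
$\zeta_i=X_i(T)-\Lambda_i$. Since
$\Lambda_{i+j}-\Lambda_i-\Lambda_j\in\{0,1\}$, we have
$H_T\le\E\zeta_i\le H_T+1$. Changing all the braking variables of one
time step changes $\zeta_i$ by at most 1. The bounded differences
inequality \cite{McD} therefore gives
$\E e^{\lambda(\zeta_i-\E\zeta_i)}\le e^{\lambda^2T/8}$ for all real
$\lambda$.

Let $Y_i^n=X_i(nT)-\Lambda_i$. By monotonicity,
\[
\min_{i\le j\le i+T}Y^n_j+\zeta_i'\le Y_i^{n+1}\le
\max_{i\le j\le i+T}Y_j^n+\zeta_i',
\]
where $\zeta_i'$ is the copy of $\zeta_i$ built from the braking
variables of the next $T$ steps. It is independent of $Y^n$. Bounding a
maximum of exponentials by their sum, we get for $\lambda>0$
\[
\max_i\E e^{\pm\lambda Y_i^n}\le
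\left[(T+1)\,e^{\lambda(\pm H_T+1)+\lambda^2T/8}\right]^n .
\]
Jensen's inequality and $n\to\infty$ yield
$|Tw_{N,M}-H_T|\le1+\lambda^{-1}\log(T+1)+\lambda T/8$. The best
$\lambda$ gives $|w_{N,M}-H_T(M/N)/T|\le\eta_T$. With (\ref{lip}), any
two rings with $N,N'\ge T$ satisfy
\[
|w_{N,M}-w_{N',M'}|\le|M/N-M'/N'|+3\eta_T .
\]
So $w_{N',M'}$ converges when $N'\to\infty$ and $M'/N'\to u$. Taking
$T=N$ finishes the proof.
\end{proof}

It will be convenient to draw the $N$ initial gaps independently from a
law with mean $u$ and finite variance. Then $M$ is random, and
\begin{equation}\label{gc}
|\E w_{N,M}-w(u,p)|\le\sqrt{\Var g/N}+3\eta_N .
\end{equation}
The quantity we study is the speed lost through braking,
\[
\Delta(u,p)=m(\rho,p)-m(\rho,0)=\min(u,V)-w(u,p).
\]

Independent gaps have one more symmetry: their law is unchanged when
two of them are exchanged. This limits the effect that delaying one car
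can have on the future. Fix $N$. Call a function $\Phi$ of ring
configurations \emph{admissible} if it is nondecreasing in $X$ for each
$M$, and if $\Psi=\Phi-\bar X$ is a bounded function of the gaps alone.
The expected value of $\bar X$ after $n$ steps is an example.

Let the gaps be independent and identically distributed, with finite
mean. Fix a threshold $g_*$, and call a gap \emph{long} if $g\ge g_*$
and \emph{short} otherwise. Let $I_a$ be the indicator that $g_a$ is
long, and put
\[
\alpha=\Prob(g\ge g_*),\qquad q=\alpha(1-\alpha),\qquad
\Gamma=\E[g\mid g\ge g_*]-\E[g\mid g<g_*].
\]
We assume $0<\alpha<1$. For $a<b<a+N$, let $\tau_{ab}X$ be obtained by
adding $g_b-g_a$ to $X_{a+1},\dots,X_b$ and to their periodic images.
This exchanges the gaps $g_a$ and $g_b$. If $g_a$ is long and $g_b$ is
short, the cars between them move backward, so
\[
Q_{ab}(X)=I_a(1-I_b)\,[\Phi(X)-\Phi(\tau_{ab}X)]\ge0 .
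\]
Note that $Q_{ab}$ depends only on the gaps.

\begin{lemma}[sum rule]\label{sum}
For every admissible $\Phi$ and $1\le d<N$,
\[
\sum_{a=1}^N\E Q_{a,a+d}=d\,q\,\Gamma .
\]
\end{lemma}

\begin{proof}
Write $\Phi=\Psi+\bar X$ and $b=a+d$. By exchange symmetry,
\[
\E\bigl[I_a(1-I_b)(\Psi(X)-\Psi(\tau_{ab}X))\bigr]
=\E[(I_a-I_b)\Psi(X)],
\]
and the sum of these terms over $a$ vanishes on the ring. The exchange
lowers $\bar X$ by $(g_a-g_b)d/N$, and
$\E[I_a(1-I_b)(g_a-g_b)]=q\Gamma$.
\end{proof}

The next lemma bounds the cost of setting a given car back by $V$
sites. Define
\[
D_j(X)=\inf\{\Phi(X)-\Phi(X'):\ X'\le X,\ X'_j\le X_j-V\},
\]
where $X'$ is a configuration of the same ring. The choice $X'=X-V$
shows that $0\le D_j\le V$.

\begin{lemma}\label{infl}
Let $N\ge2$ and $\ell=\lceil24q^{-1}\log N\rceil$, and suppose
$2V\ell\le N$. For every admissible $\Phi$,
\[
\sum_{j=1}^N\E D_j\le8V^2\,36^{V-1}\,\Gamma\ell+\frac{4V}{N}.
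\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the event that, in every block of $\ell$ consecutive
gaps, the number of long gaps lies in $[\ell\alpha/2,2\ell\alpha]$ and
the number of short gaps lies in
$[\ell(1-\alpha)/2,2\ell(1-\alpha)]$. By Chernoff's bounds, a binomial
variable with mean $\nu$ leaves $[\nu/2,2\nu]$ with probability at most
$2e^{-\nu/8}$. Hence
$\Prob(\Omega^c)\le4Ne^{-\ell q/8}\le4N^{-2}$, and $\Omega^c$
contributes at most $4V/N$ to the sum.

Fix $j$. For $k=1,\dots,V$, consider the blocks of indices
\[
\mathcal L_k=[\,j-k\ell,\ j-(k-1)\ell\,),\qquad
\mathcal R_k=[\,j+(k-1)\ell,\ j+k\ell\,),
\]
which are disjoint modulo $N$. A \emph{chain} is a choice of
$(a_k,b_k)\in\mathcal L_k\times\mathcal R_k$ for each $k$. It is
\emph{open} in $X$ if all $g_{a_k}$ are long and all $g_{b_k}$ are
short. On $\Omega$ at least $(\ell^2q/4)^V$ chains are open. Put
$X^0=X$ and $X^k=\tau_{a_kb_k}X^{k-1}$. Along an open chain no car
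moves forward, and each exchange moves car $j$ back by at least one
site. Thus $D_j(X)\le\sum_kQ_{a_kb_k}(X^{k-1})$. Averaging over open
chains,
\begin{equation}\label{chains}
\mathbf 1_\Omega D_j\le\Bigl(\frac4{\ell^2q}\Bigr)^{V}
\sum_{k=1}^V\ \sum_{\rm chains}
\mathbf 1\{X\in\Omega,\ \text{chain open}\}\,Q_{a_kb_k}(X^{k-1}).
\end{equation}

Take expectations. For a fixed chain and fixed $k$, the gaps of
$Y=X^{k-1}$ have the same law as those of $X$, so we may use them as
variables. Given $Y$ and $(a_k,b_k)$, we count the chains for which the
indicator in (\ref{chains}) equals 1. If there is one, each of the $2V$
blocks of $Y$ differs in at most one gap from the same block of a
configuration in $\Omega$. It then has at most
$2\ell\alpha+1\le3\ell\alpha$ long gaps and, likewise, at most
$3\ell(1-\alpha)$ short ones. In $Y$, the pair $(a_{k'},b_{k'})$ must
be (short, long) for $k'<k$ and (long, short) for $k'>k$. So there are
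at most $(9\ell^2q)^{V-1}$ such chains, and
\[
\E[\mathbf 1_\Omega D_j]\le\frac{4\cdot36^{V-1}}{\ell^2q}
\sum_{k=1}^V\ \sum_{a\in\mathcal L_k,\,b\in\mathcal R_k}\E Q_{ab}.
\]
Now sum over $j$. There are $V\ell^2$ positions of $(a,b)$ relative to
$j$. Each has $b-a<2V\ell$, and contributes at most $2V\ell q\Gamma$ by
Lemma~\ref{sum}. This gives the first term of the bound.
\end{proof}

\section{Comparison techniques}
A car with gap $g$ which advances $v$ sites leaves $s=g-v$ of them
unused. According to \cite{EMZ}, the steady state factorizes when the
probability of this splitting is, up to normalization, a function of
$v$ times a function of $s$. Rule (\ref{rule}) is not of this form. It
allows $v=0$, and it allows $s=2$, but it forbids the splitting $2=0+2$.
We shall enclose it between rules which are of this form.

Let $\mathcal V\subset\{0,\dots,V\}$ and
$\mathcal S\subset\{0,1,\dots\}$ be intervals of integers, and let
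$\theta>0$. Consider the rule in which each car independently chooses a
splitting $g=v+s$, with $v\in\mathcal V$ and $s\in\mathcal S$, with
probability proportional to $\theta^s$. Take $z>0$, with $\theta z<1$
if $\mathcal S$ is infinite, and independent variables with
\begin{equation}\label{prod}
\Prob(v_i=k)\propto z^k\ \ (k\in\mathcal V),\qquad
\Prob(s_i=k)\propto(\theta z)^k\ \ (k\in\mathcal S).
\end{equation}
Given the gaps $g_i=v_i+s_i$, the splittings are distributed as the
rule prescribes. The gaps after the move are $s_i+v_{i+1}$, which are
again independent with the same law. So this law is stationary on a
ring of any number of cars, with average velocity $\E v$. The mean gap
$u=\E v+\E s$ is continuous and strictly increasing in $z$, and
determines it. We use three such rules.

\begin{itemize}
\item The \emph{geometric rule} has $\mathcal V=\{0,\dots,V\}$ and
$\mathcal S=\{0,1,\dots\}$, and is defined for all $u>0$. With
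$n=\min(g,V)$, a car advances $n-k$ sites with probability proportional
to $\theta^k$, for $0\le k\le n$. Such weights are familiar from the
solvable growth model of \cite{Joh}.
\item The \emph{FI rule} has $\mathcal V=\{V-1,V\}$ and
$\mathcal S=\{0,1,\dots\}$, and is defined for $u>V-1$. It is the FI
model on gaps $g\ge V-1$.
\item The \emph{capped rule} has $\mathcal V=\{0,\dots,V\}$ and
$\mathcal S=\{0,1\}$, and is defined for $0<u<V+1$.
\end{itemize}
Write $\geo(u,\theta)$, $\dfi(u,\theta)$ and $\dcap(u,\theta)$ for the
corresponding values of $\min(u,V)-\E v$. In particular,
\begin{equation}\label{geo}
\geo(u,\theta)=\min(u,V)-A(z),\qquad
A(z)+\frac{\theta z}{1-\theta z}=u .
\end{equation}

\begin{proposition}\label{sandwich}
Let $0<p<1$ and $\theta=p/(1-p)$. Wherever the rules are defined,
\[
\dfi(u,\theta)\le\Delta(u,p),\qquad
\dcap(u,\theta)\le\Delta(u,p)\le\geo(u,\theta).
\]
\end{proposition}

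\begin{proof}
Since $\theta/(1+\theta)=p$, the FI rule agrees with (\ref{rule})
except that a car with gap $V-1$ never brakes. The capped rule agrees
with (\ref{rule}) except that a car with gap $V+1$ never brakes. For
either rule, the trajectory $Y(t)$ can be coupled with $\xi$ so that
$Y(t+1)\ge F_{\xi(t)}Y(t)$. Under the geometric rule, a car with
$g\ge1$ avoids braking with probability at most $1/(1+\theta)=1-p$, so
we can arrange $Y(t+1)\le F_{\xi(t)}Y(t)$.

Start $X(t)$ and $Y(t)$ from the same configuration, with law
(\ref{prod}). By monotonicity and induction, $Y(t)\ge X(t)$ for the
first two rules and $Y(t)\le X(t)$ for the geometric rule. Hence
$\E v\ge\E w_{N,M}$ in the first case and $\E v\le\E w_{N,M}$ in the
second. Let $N\to\infty$ and use (\ref{gc}).
\end{proof}

For the geometric rule, put $h=1/z$, $r=\theta z$, and
\begin{equation}\label{musigma}
\mu=V-\E v=\frac{h+2h^2+\cdots+Vh^V}{1+h+\cdots+h^V},\qquad
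\sigma=\E s=\frac r{1-r}.
\end{equation}
Then
\begin{equation}\label{state}
hr=\theta,\qquad\sigma-\mu=\eps,\qquad\geo=\min(\mu,\sigma).
\end{equation}

\begin{lemma}\label{calc}
\begin{enumerate}
\item[(i)] If $\theta'\ge\theta$, then
$\geo(u,\theta')\le(\theta'/\theta)^{V+1}\geo(u,\theta)$.
\item[(ii)] Let $\eps_0>0$, and let $\chi$ be given by (\ref{chi}). As
$\theta\to0$, we have $\geo=\theta\chi(u)(1+O(\theta))$ uniformly in
$|\eps|\ge\eps_0$. The same holds for $\dfi$ when $\eps\ge\eps_0$, and
for $\dcap$ when $\eps\le-\eps_0$. The constants depend on $V$ and
$\eps_0$.
\item[(iii)] If $|\eps|\le1/2$ and $\theta\le1/4$, the geometric rule
has $h\le1$ and $1-r\ge1/(V+1)$. Hence $\mu\asymp h$, $\sigma\asymp r$
and $\geo\asymp\theta/\max(h,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The derivative of $\E v$ with respect to $\log z$ is $\Var v$, and
that of $\E s$ with respect to $\log r$ is $\Var s$. At fixed $u$ this
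gives
\[
\frac{\partial\geo}{\partial\log\theta}
=\frac{\Var v\,\Var s}{\Var v+\Var s}\le\min(\Var v,\Var s).
\]
If $\eps\ge0$, then $\Var v\le\E(V-v)^2\le V\mu=V\geo$. If $\eps\le0$,
then $\sigma\le\mu\le V$ and $\Var s=\sigma(1+\sigma)\le(V+1)\geo$.

(ii) Let $\eps\ge\eps_0$, and use the notation $h$, $r$, $\mu=V-\E v$,
$\sigma=\E s$ for the FI rule as well. For both rules
$\sigma=\eps+\mu\ge\eps_0$, so $r$ is bounded below and
$h=\theta/r=O(\theta)$. The loss is $\mu=h(1+O(\theta))$. Also
$\sigma=\eps+O(\theta)$, so that
$1/r=1+1/\sigma=(1+1/\eps)(1+O(\theta))$.

Let $\eps\le-\eps_0$ and $z_0=A^{-1}(u)$. For the geometric and capped
rules $A(z)\le u$, so $z\le z_0\le A^{-1}(V-\eps_0)$. The loss is
$A(z_0)-A(z)=\E s=\theta z(1+O(\theta))$. The derivative $A'$ is
continuous and positive on $[0,\infty)$, because $A'(0)=1$ and
$zA'(z)=\Var v$. Hence $z_0-z=O(\theta z)$.

(iii) If $h>1$, then $\mu>V/2\ge1$ and $r<1/4$, so that $\eps<-2/3$.
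Thus $h\le1$, $\mu\le V/2$ and $\sigma\le(V+1)/2$. It follows that
$1-r=1/(1+\sigma)\ge1/(V+1)$. The rest is read from (\ref{musigma}) and
(\ref{state}).
\end{proof}

Away from the critical density, the bounds of
Proposition~\ref{sandwich} therefore agree up to a factor $1+O(p)$. At
$\rho_c$ they differ by a term of order $p$, which is the term we wish
to determine. We now show that the geometric rule is the accurate one.
We interpolate between the two dynamics in the manner of Russo's formula
\cite{Russo}. As in \cite{AG}, the effect of one kind of local change is
then bounded by that of another, here the exchanges of
Lemma~\ref{infl}.

\begin{proposition}\label{window}
For $|\eps|\le1/2$ and $p$ small enough, depending only on $V$,
\[
\Delta(u,p)\ge\bigl(1-Cp\log(1/p)\bigr)\,\geo(u,p).
\]
\end{proposition}

\begin{proof}
Take the geometric rule with $\theta=p$ and mean gap $u$, on a ring of
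$N=\lceil p^{-5}\rceil$ cars. Let the gaps of $X$ have the stationary
law (\ref{prod}).

\emph{Step 1: the hypotheses of Lemma~\ref{infl}.} Put $c=(V+1)^{-2}$.
By Lemma~\ref{calc}(iii), the events $\{v=V,s=0\}$, $\{v=V,s\ge1\}$ and
$\{v=V-1,s=0\}$ show that
\[
\Prob(g=V)\ge c,\qquad\Prob(g>V)\ge cr,\qquad\Prob(g<V)\ge ch.
\]
Choose $g_*=V+1$ if $r\ge h$, and $g_*=V$ otherwise. Then
$q\ge c^2\max(h,r)\ge c^2\sqrt p$. Since $s$ is geometric,
$\E[s\mid s\ge k]=k+\sigma$ for $k\ge0$. Conditioning on $v$ gives
$\Gamma\le\E[g\mid g\ge g_*]\le V+1+\sigma\le C$. Also
$\ell\le Cp^{-1/2}\log(1/p)$, so $2V\ell\le N$ for small $p$. Every
admissible function thus satisfies
\begin{equation}\label{K}
\sum_{j=1}^N\E D_j\le K,\qquad K=\frac{C\log(1/p)}{\max(h,r)}.
\end{equation}

\emph{Step 2: reduction to one time step.} Let $\phi_n(X)$ be the
expected value of $\bar X$ after $n$ steps of rule (\ref{rule}) started
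from $X$. It is admissible. Let $Y$ be the result of one step of the
geometric rule applied to $X$. The gaps of $X$ and $Y$ have the same
law, so
\[
\E[\phi_n(Y)-\phi_n(X)]=\E[\bar Y-\bar X]=A(z).
\]
Let the $\kappa_i$ be independent of each other and of $X$, with
$\Prob(\kappa_i\ge k)=p^k$ for $k\ge0$. The amount by which car $i$
brakes in the geometric rule has the law of $\kappa_i$ conditioned on
$\kappa_i\le\min(g_i,V)$. We may therefore couple so that
$Y\ge F_\kappa X$. Moreover, $\xi_i=\min(\kappa_i,1)$ has the law
required in (\ref{rule}). Hence
\begin{equation}\label{onestep}
\E[\phi_{n+1}(X)-\phi_n(X)]\le
A(z)+\E[\phi_n(F_\xi X)-\phi_n(F_\kappa X)].
\end{equation}

\emph{Step 3: interpolation.} For $0\le\lambda\le1$, let
$\omega_i=\xi_i$ with probability $\lambda$ and $\omega_i=\kappa_i$
otherwise, independently for each car. Averaging over $\omega$ only,
define
\[
\Phi_\lambda(X)=\E_\omega\phi_n(F_\omega X).
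\]
This function is admissible and polynomial in $\lambda$. Write
$\omega^{j\to k}$ for $\omega$ with its $j$th entry replaced by $k$.
Since $\xi_j=\kappa_j$ unless $\kappa_j\ge2$,
\[
\partial_\lambda\Phi_\lambda(X)=\sum_{j=1}^N\sum_{k\ge2}
\Prob(\kappa_j=k)\,
\E_\omega\bigl[\phi_n(F_{\omega^{j\to1}}X)
-\phi_n(F_{\omega^{j\to k}}X)\bigr].
\]
Let $X'\le X$ with $X_j'\le X_j-V$. Then
\[
F_{\omega^{j\to1}}X\le F_{\omega^{j\to0}}X,\qquad
F_{\omega^{j\to k}}X\ge F_{\omega^{j\to0}}X'.
\]
The second inequality holds for cars other than $j$ by monotonicity. For
car $j$, its left side is at least $X_j$ and its right side is at most
$X_j'+V$. Now $\phi_n(F_\omega X)-\phi_n(F_\omega X')$ is nonnegative
for every $\omega$, and $\Prob(\omega_j=0)=1-p$. Therefore
\[
\E_\omega\bigl[\phi_n(F_{\omega^{j\to0}}X)
-\phi_n(F_{\omega^{j\to0}}X')\bigr]
\le\frac{\Phi_\lambda(X)-\Phi_\lambda(X')}{1-p}.
\]
Taking the infimum over $X'$, we obtain
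\[
\partial_\lambda\Phi_\lambda(X)\le\frac{p^2}{1-p}\sum_{j=1}^ND_j(X),
\]
where $D_j$ refers to $\Phi_\lambda$. Integrate over $\lambda$ and
apply (\ref{K}). The last term of (\ref{onestep}) is at most
$p^2K/(1-p)$, for every $n$.

\emph{Step 4: conclusion.} Sum (\ref{onestep}) over $0\le n<T$, divide
by $T$, and let $T\to\infty$. By bounded convergence,
$\E w_{N,M}\le A(z)+p^2K/(1-p)$. The variance of $g$ is bounded, so the
right side of (\ref{gc}) is $O(p^2)$. As $\max(h,r)\le1$,
\[
\geo(u,p)-\Delta(u,p)=w(u,p)-A(z)\le\frac{Cp^2\log(1/p)}{\max(h,r)}.
\]
Lemma~\ref{calc}(iii) completes the proof.
\end{proof}

\section{Results}
We can now state the main result. Recall that $\geo$ is the algebraic
function (\ref{geo}).

\begin{theorem}\label{main}
For every $V\ge2$ there are $C$ and $p_0>0$ such that, for all
$0<\rho<1$ and $0<p\le p_0$,
\[
1-Cp\log(1/p)\le\frac{m(\rho,p)-m(\rho,0)}{\geo(u,p)}\le1+Cp .
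\]
\end{theorem}

\begin{proof}
The upper bound follows from Proposition~\ref{sandwich} and
Lemma~\ref{calc}(i). For $|\eps|\le1/2$ the lower bound is
Proposition~\ref{window}. For $|\eps|\ge1/2$ it follows, without the
logarithm, from Proposition~\ref{sandwich} and Lemma~\ref{calc}(ii).
\end{proof}

The susceptibility can be defined by letting either $N\to\infty$ or
$p\to0$ first. Both orders give the same answer. Let $B_N(k)$ be the
coefficient of $z^k$ in $(1+z+\cdots+z^V)^N$.

\begin{theorem}\label{susc}
Let $\chi$ be given by (\ref{chi}). For each $\rho\in(0,1)$ other than
$\rho_c$,
\begin{equation}\label{linear}
m(\rho,p)=m(\rho,0)+\chi(u)\,p+O(p^2),
\end{equation}
where the constant depends on $V$ and $\rho$. On a finite ring,
\begin{equation}\label{finite}
\lim_{p\to0}\frac{\partial m}{\partial p}=
\begin{cases}
B_N(M-1)/B_N(M)&\text{if }1\le M\le NV,\\[0.3em]
(M-NV+N)/(M-NV+1)&\text{if }M\ge NV.
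\end{cases}
\end{equation}
This equals $N$ at the critical density, and tends to $\chi(u)$ when
$N\to\infty$ and $M/N\to u>0$ with $u\ne V$.
\end{theorem}

\begin{proof}
Equation (\ref{linear}) follows from Proposition~\ref{sandwich} and
Lemma~\ref{calc}(ii).

On a finite ring, compare (\ref{rule}) with the geometric rule at
$\theta=p$. From a common configuration, their steps can be coupled to
agree except with probability $O(Np^2)$, and they never differ by more
than $V$. Since $F_\xi$ does not increase distances, the two average
velocities differ by $O(Np^2)$. Conditioning (\ref{prod}) on $M$, we
see that the geometric rule has average velocity $(M-\E k)/N$, where
$k=\sum_is_i$ has weights
\[
p^k\binom{N-1+k}{k}B_N(M-k).
\]
The smallest possible value is $k_0=\max(M-NV,0)$. Hence, at fixed $N$
and $M$,
\[
\E k=k_0+p\,\frac{N+k_0}{k_0+1}\,
\frac{B_N(M-k_0-1)}{B_N(M-k_0)}+O(p^2).
\]
Since $B_N(NV)=1$ and $B_N(NV-1)=N$, the coefficient of $p$ in $m$ is
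the right side of (\ref{finite}). The transition probabilities of the
gap chain are polynomials in $p$, and its transition graph is the same
for all $0<p<1$. So $w_{N,M}$ is a rational function of $p$ on $(0,1)$,
and its expansion may be differentiated.

The limit $N\to\infty$ is immediate for $u>V$. For $u<V$, let
$z=A^{-1}(M/N)$ and let the $v_i$ be as in (\ref{prod}). Then
\[
\frac{B_N(M-1)}{B_N(M)}
=z\,\frac{\Prob(\sum_iv_i=M-1)}{\Prob(\sum_iv_i=M)},
\]
and the last ratio tends to 1 by the local limit theorem.
\end{proof}

For $V=2$, the case studied in \cite{BF}, equation (\ref{chi}) reads
\[
\chi=\frac{1-2\rho}{1-3\rho}\quad(\rho<\tfrac13),\qquad
\chi=\frac{1-2\rho+\sqrt{12\rho-8\rho^2-3}}{2(3\rho-1)}
\quad(\rho>\tfrac13).
\]
For any $V\ge2$ we have $V-A(z)=z^{-1}+z^{-2}+O(z^{-3})$ as
$z\to\infty$. On both sides of the transition, therefore,
\[
\chi=\frac1{|\eps|}+1+O(|\eps|)\sim\frac{\rho_c^2}{|\rho-\rho_c|}.
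\]
Thus $\gamma=\gamma'=1$, with equal amplitudes. The exact formula also
suggests why the estimates of $\gamma$ in \cite{BF} are below 1. For
$V=2$ and $\rho<\rho_c$, the logarithmic slope of $\chi$ has absolute
value $1/(1+6(\rho_c-\rho))$. This is less than $0.95$ on the whole
interval $0.01<\rho_c-\rho<0.1$ used there for fitting.

We turn to the critical region.

\begin{theorem}\label{crit}
Let $R=\sqrt{\eps^2+4p}$. Uniformly in $|\eps|\le1/2$, as $p\to0$,
\begin{equation}\label{eos}
m=\frac{R-\eps}2+p+O\Bigl(pR+\frac{p^2\log(1/p)}R\Bigr).
\end{equation}
In particular, for every $V\ge2$,
\begin{equation}\label{isotherm}
m(\rho_c,p)=\sqrt p+p+O\bigl(p^{3/2}\log(1/p)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Take the geometric rule with $\theta=p$, and put $S=\mu+\sigma$. By
Lemma~\ref{calc}(iii), $S\asymp h+r$, so $S$ is bounded and
$\sqrt p=O(S)$. Since $V\ge2$, equation (\ref{musigma}) gives
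\[
\mu/h=1+h+O(h^2)=1+\mu+O(\mu^2),\qquad\sigma/r=1+\sigma.
\]
Multiplying these and using (\ref{state}), we get
\[
S^2-\eps^2=4\mu\sigma=4p\,(1+S+O(S^2)).
\]
Hence $(S-2p)^2=R^2+O(pS^2)$. For small $p$ we have $S-2p\ge S/2$, so
$S=R+2p+O(pR)$. It follows that
\[
\mu=\frac{S-\eps}2=\frac{R-\eps}2+p+O(pR).
\]
Finally, $m-\mu=\Delta-\geo$. By Theorem~\ref{main} this is
$O(p\log(1/p)\geo)$, and
$\geo=\mu\sigma/\max(\mu,\sigma)=O(p/R)$.
\end{proof}

Equation (\ref{isotherm}) gives $\delta=2$, so the relation
$\gamma=\gamma'=(\delta-1)\beta$ holds exactly. Equation (\ref{eos})
proves the homogeneity assumed in \cite{BF}. If $\rho\to\rho_c$ with
$y=p/(\rho-\rho_c)^2>0$ fixed, then
\[
\frac m{|\rho-\rho_c|}\longrightarrow
f_\pm(y)=\tfrac12\left(\sqrt{\rho_c^{-4}+4y}\pm\rho_c^{-2}\right),
\]
where the upper sign refers to $\rho>\rho_c$. In terms of $\eps$, the
first correction to this scaling form is the single term $p$, whatever
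the value of $V\ge2$. At $\rho_c$ this term is absent from the FI model,
for which (\ref{FI}) gives exactly $\sqrt p$.

Two further consequences are worth recording. First, for $V\ge2$ and
small $p>0$ the flow $\rho\langle v\rangle$ is not a concave function of
$\rho$. Indeed $A(z)=z+z^2+O(z^3)$, so $\chi(u)=u-u^2+O(u^3)$. Fix
$u_0>0$ so small that $2\chi(2u_0)>\chi(u_0)+\chi(3u_0)$. By
(\ref{linear}), $2w(2u_0,p)<w(u_0,p)+w(3u_0,p)$ for small $p$. Concavity
of $\rho\,w(1/\rho-1,p)$ in $\rho$ is equivalent to concavity of $w$ in
$u$, so it fails.

Second, from given positions and with the same $\xi$, an NS car never
moves farther than a car obeying (\ref{rule}). By monotonicity, NS
trajectories stay behind those of (\ref{rule}). Every lower bound on $m$
above therefore holds for the NS model, for any limit point of $m$ as
$N\to\infty$. In particular, its order parameter at $\rho_c$ is at least
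$\sqrt p+p-O(p^{3/2}\log(1/p))$.

\section{Conclusion}
For every $v_{\max}\ge2$, the speed lost through weak braking in model
(\ref{rule}) is that of a solvable rule with geometric braking, up to a
relative error $O(p\log(1/p))$ at all densities. This gives the exact
susceptibility in both phases, and it establishes the exponents and the
scaling form proposed by Boccara and Fuk\'s, together with the first
correction to scaling.

Some questions remain open here. We do not know whether the logarithm in
Theorem~\ref{main} is needed. We have not proved that $m$ is
differentiable at fixed $p>0$ in the infinite system, where $\chi$ is
obtained as the right derivative at $p=0$. For the NS model, whose
dynamics is not monotone, the method gives lower bounds on $m$ only.

\begin{thebibliography}{00}

\bibitem{NS} K. Nagel and M. Schreckenberg, J. Phys. I (France)
{\bf 2} 2221 (1992).

\bibitem{BF} N. Boccara and H. Fuk\'s, J. Phys. A: Math. Gen. {\bf 33}
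3407 (2000) and \texttt{cond-mat/9911039}.

\bibitem{FI} M. Fukui and Y. Ishibashi, J. Phys. Soc. Japan {\bf 65}
1868 (1996).

\bibitem{SSNI} M. Schreckenberg, A. Schadschneider, K. Nagel, and
N. Ito, Phys. Rev. E {\bf 51} 2939 (1995).

\bibitem{Fu} C.-J. Fu, C.-Y. Yin, T. Zhou, B. Hu, B.-H. Wang, and
K. Gao, preprint \texttt{cond-mat/0407275}.

\bibitem{ESSS} B. Eisenbl\"atter, L. Santen, A. Schadschneider, and
M. Schreckenberg, Phys. Rev. E {\bf 57} 1309 (1998).

\bibitem{CKNSS} D. Chowdhury, J. Kert\'esz, K. Nagel, L. Santen, and
A. Schadschneider, Phys. Rev. E {\bf 61} 3270 (2000).

\bibitem{SV} A. M. C. Souza and L. C. Q. Vilar, Phys. Rev. E {\bf 80}
021105 (2009).

\bibitem{WWHH} B.-H. Wang, L. Wang, P. M. Hui, and B. Hu, Phys. Rev. E
{\bf 58} 2876 (1998) and \texttt{cond-mat/9804269}.

\bibitem{EMZ} M. R. Evans, S. N. Majumdar, and R. K. P. Zia, J. Phys.
A: Math. Gen. {\bf 37} L275 (2004) and \texttt{cond-mat/0406524}.

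\bibitem{Liggett} T. M. Liggett, \textit{Interacting Particle Systems}
(Springer, New York, 1985).

\bibitem{McD} C. McDiarmid, in \textit{Surveys in Combinatorics 1989}
(Cambridge University Press, 1989), p.~148.

\bibitem{Joh} K. Johansson, Commun. Math. Phys. {\bf 209} 437 (2000).

\bibitem{Russo} L. Russo, Z. Wahrsch. Verw. Gebiete {\bf 56} 229
(1981).

\bibitem{AG} M. Aizenman and G. Grimmett, J. Stat. Phys. {\bf 63} 817
(1991).

\end{thebibliography}
\end{document}
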